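\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz,a4wide,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\F{\mathcal F}
\def\e{\varepsilon}
\def\p{\varphi}
\def\dg{^\circ}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Geodesic nets with four boundary vertices]
{Geodesic nets with four boundary vertices\\ and arbitrarily many balanced vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the four corners of a square are the boundary vertices of planar
geodesic nets with arbitrarily many balanced vertices. All edges have
multiplicity one, and the nets can be taken irreducible. This proves a
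conjecture of Nabutovsky and Parsch. The number four is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A finite union of segments in the plane is called a geodesic net on a finite
set $S$ if, at each of its points outside $S$, the unit vectors along the
segments leaving that point add up to zero. The points of $S$ are the boundary
(or unbalanced) vertices. The other points at which at least three segments
start are the balanced vertices. Geodesic nets are the critical points of length
with $S$ held fixed. If multiplicities are allowed, they give the local
structure of stationary integral $1$-varifolds \cite{AA}. It is natural to ask
how complicated a net can be when $S$ is small.

With two boundary vertices the only net is a segment. Parsch \cite{P1} proved
that with three there is at most one balanced vertex, the Fermat point. With
four, he found an irreducible net with $16$ balanced vertices \cite{P2}.
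Nabutovsky and Parsch \cite[Section 3.2]{NP} then made the following
conjecture: {\it there are planar geodesic nets with four boundary vertices and
an arbitrarily large number of balanced vertices.} They added that this might
already hold for the corners of a square.

In this paper we prove the conjecture, for the square (Theorem \ref{main1}).
We deduce that the square bounds irreducible nets with arbitrarily many balanced
vertices (Theorem \ref{main2}). The same holds for almost every quadrilateral
near the square, and four boundary vertices suffice on every Riemannian manifold
of dimension at least two (Theorem \ref{main3}). So the largest possible number
of balanced vertices jumps from one to infinity as the number of boundary
vertices goes from three to four.

The condition that every edge has multiplicity one is the whole difficulty.
If multiplicities are allowed, three boundary vertices already give arbitrarily
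many balanced vertices \cite[Section 3.1]{NP}, and Parsch's theorem shows that
those examples cannot be perturbed into nets. We also point out that the degrees
of the boundary vertices are unbounded in our examples. We make no claim about
estimates that depend on these degrees or on the total imbalance, such as those
asked for by Gromov (see \cite[Section 3]{NP}).

We mention the closest earlier results. The example of \cite{P2} is the model
for our construction. We recall a later irreducible example with $25$ balanced
vertices due to D.~T.~Nguyen, which we quote from memory and do not use. We know
of no unbounded family with four boundary vertices. With $14$ boundary vertices,
Nabutovsky and Parsch \cite{NP} built an unbounded family of multinets by adding
one layer after another. They verified numerically that its first $100$ members
have multiplicity one, and expected this for all members. The idea of using many
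layers that share their boundary vertices is thus already present there. For
three boundary vertices on curved surfaces see \cite{P1,Ng}, and for nets with
only triple junctions see \cite{IT}. Nets without boundary on closed manifolds
are studied in \cite{HM,LS,Ta}.

Our method resembles the regularity theory of Kim and Tonegawa \cite{KT}
for one-dimensional Brakke flows. They treat two scales by different means.
At the small scale, minimality of length forces a network to consist of
segments and $120\dg$ junctions, so that a single angle describes all directions
in a small piece. At the larger scale, the first variation controls the change
of this angle from each piece to the next. In this way they resolve a curve of
higher multiplicity into a stack of separate sheets. We use no theorem from
\cite{KT}, but similar steps appear in our construction of a stack.

The net of \cite{P2} contains a cycle made of four Steiner trees, joined at
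vertices of degree five. We wind around this cycle many times, which gives a
ring of $L$ trees and a net of multiplicity $L/4$. We then change the edges at a
single vertex of the ring and minimize length again. Each tree keeps its
$120\dg$ angles and turns by an angle $\p_k$. The balance condition at the
vertices of degree five gives a three-term recursion for the $\p_k$. It shows
that the effect of the change decays geometrically along the ring but never
vanishes, and this separates all the sheets, for every $L$. The change is not
small, so the first few trees are located by a short explicit computation that
does not depend on $L$.

The paper is organized as follows. Section \ref{Main} states the results.
Section \ref{Pre} contains three elementary lemmas, the length functional and an
approximate minimizer. Section \ref{Small} locates the true minimizer and
recovers the trees. Section \ref{Large} proves that no two edges overlap. The
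main theorems are proved in Section \ref{Pr}, and Section \ref{Final} contains
some comments.

\section{Main results}\label{Main}

We identify $\R^2$ with $\C$. Let $\Gamma\subset\C$ be a nonempty finite union
of closed segments of positive length. For $z\in\Gamma$, let $D_z\Gamma$ be the
set of unit vectors $v$ such that $z+tv\in\Gamma$ for all small $t>0$. The
{\it degree} of $z$ is the number of elements of $D_z\Gamma$.

\begin{defi}\label{netdef}
Let $S\subset\C$ be finite. We call $\Gamma$ a {\it geodesic net on $S$} if
\begin{equation}\label{bal}
\sum_{v\in D_z\Gamma}v=0
\end{equation}
for all $z\in\Gamma\setminus S$. A {\it balanced vertex} is a point of
$\Gamma\setminus S$ of degree at least three. A point of $\Gamma\cap S$ is
{\it unbalanced} if \eqref{bal} fails there. The {\it edges} are the segments
into which $S$ and the balanced vertices divide $\Gamma$. The net is
{\it irreducible} if no proper subset of it is a geodesic net on $S$.
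\end{defi}

Each direction is counted once in \eqref{bal}, so these are the embedded nets of
multiplicity one considered in \cite{NP}. On a Riemannian manifold the
definition is the same, with geodesic arcs in place of segments. We recall the
following theorem of Parsch \cite{P1}; see also \cite[Section 3.1]{NP}.

\begin{thm}\label{Parsch}
A connected geodesic net in the Euclidean plane with three boundary vertices has
at most one balanced vertex.
\end{thm}

Our main theorem shows that nothing of this kind holds for four vertices.

\begin{thm}\label{main1}
Let $S=\{1,i,-1,-i\}$ and let $L\geq16$ be a multiple of $8$. There is a
connected geodesic net $\Gamma_L$ on $S$ with the following properties.
\begin{enumerate}
\item All four points of $S$ are unbalanced, and no edge joins two of them.
\item There are at least $L-1$ balanced vertices of degree at least five.
\item Each point of $S$ has degree at least $L$.
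\end{enumerate}
\end{thm}

One can produce many balanced vertices by superimposing smaller nets and
counting the crossings. The next theorem shows that superposition does not
account for Theorem \ref{main1}.

\begin{thm}\label{main2}
For every $K$ there is an irreducible geodesic net on $\{1,i,-1,-i\}$ which has
all four points as unbalanced vertices and has at least $K$ balanced vertices.
\end{thm}

Neither the symmetry of the square nor the flatness of the plane is essential.

\begin{thm}\label{main3}
\begin{enumerate}
\item There is a neighborhood $U\subset\C^4$ of $(1,i,-1,-i)$ such that the
conclusions of Theorems \ref{main1} and \ref{main2} hold, for all $L$ and $K$,
for almost every quadruple in $U$.
\item For every $K$, every nonempty open subset of a smooth Riemannian manifold
of dimension at least two contains a connected geodesic net with four unbalanced
vertices and at least $K$ balanced vertices.
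\end{enumerate}
\end{thm}

\section{Preliminaries}\label{Pre}

\subsection{Basic definitions and lemmas}

By a {\it balanced graph on $S$} we mean a finite graph drawn with straight
segments of positive length, with the following property. Its vertices are the
points of $S$ and some {\it free} vertices, and at each free vertex the unit
vectors along the incident segments add up to zero. The segments may cross. We
say that two segments {\it overlap} if they have more than one point in common.

\begin{lem}\label{graph}
If no two segments of a balanced graph on $S$ overlap, then their union $\Gamma$
is a geodesic net on $S$. If $S$ is the set of corners of a convex polygon and no
vertex is isolated, then no free vertex lies in $S$ and all points of $S$ are
unbalanced.
\end{lem}

\begin{proof}
Let $z\in\Gamma\setminus S$. Each free vertex located at $z$ contributes to
$D_z\Gamma$ some vectors with sum zero. Each segment passing through $z$
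contributes two opposite vectors. No vector is contributed twice, because there
are no overlaps. This proves \eqref{bal}.

A free vertex lies in the convex hull of its neighbors, so it is not an extreme
point of the convex hull of all vertices. Hence that hull is the polygon, and no
free vertex is a corner. At a corner, all directions lie in a sector of angle
less than $180\dg$, so their sum is not zero.
\end{proof}

The next lemma is Melzak's construction of a Steiner tree \cite{Me}, written in
complex notation.

\begin{lem}\label{melzak}
Let $a,a',c,c'\in\C$ and set
\[
Y:=(e^{i\pi/3}c+e^{-i\pi/3}c')-(e^{-i\pi/3}a+e^{i\pi/3}a').
\]
Suppose that
\begin{equation}\label{mel1}
|Y|-\tfrac{2}{\sqrt3}\big(|a'-a|+|c'-c|\big)>0,
\end{equation}
and that, with $u:=Y/|Y|$, the arguments of $(a'-a)/u$ and $(c'-c)/u$ lie in
$(60\dg,120\dg)$.Then there are $b,d\in\C$ such that
\begin{itemize}
\item[(a)] $b-a$ and $c'-d$ are positive multiples of $e^{i\pi/3}u$;
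\item[(b)] $b-a'$ and $c-d$ are positive multiples of $e^{-i\pi/3}u$;
\item[(c)] $d-b$ is a positive multiple of $u$.
\end{itemize}
In particular, the tree with segments $[a,b]$, $[a',b]$, $[b,d]$, $[d,c]$,
$[d,c']$ is balanced at $b$ and $d$. If $a=a'$ and the hypothesis on
$(a'-a)/u$ is dropped, the same holds with $b=a$ and without the first two
segments.
\end{lem}

\begin{proof}
By the hypothesis on the arguments, there are $\ell_1,\dots,\ell_4>0$ with
\[
a'-a=u(\ell_1e^{i\pi/3}+\ell_2e^{2i\pi/3}),\qquad
c'-c=u(\ell_3e^{i\pi/3}+\ell_4e^{2i\pi/3}).
\]
Put $b:=a+\ell_1e^{i\pi/3}u$ and $d:=c'-\ell_3e^{i\pi/3}u$. Then (a) and (b)
hold. Since $e^{i\pi/3}+e^{-i\pi/3}=1$, substitution gives
$Y=d-b+(\ell_1+\ell_2+\ell_3+\ell_4)u$. Taking imaginary parts after dividing by
$u$, we have $\ell_1+\ell_2\leq\frac2{\sqrt3}|a'-a|$ and
$\ell_3+\ell_4\leq\frac2{\sqrt3}|c'-c|$. So (c) follows from \eqref{mel1}.
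If $a=a'$, take $\ell_1=\ell_2=0$.
\end{proof}

\begin{lem}\label{third}
The derivative of the Hessian of $z\mapsto|z|$ in any unit direction has
operator norm at most $2/|z|^2$.
\end{lem}

\begin{proof}
Let $\tau=z/|z|$ and $\nu=i\tau$. The Hessian is $\nu\otimes\nu/|z|$. Its
derivatives in the directions $\tau$ and $\nu$ are $-\nu\otimes\nu/|z|^2$ and
$-(\tau\otimes\nu+\nu\otimes\tau)/|z|^2$, and each has norm $1/|z|^2$.
\end{proof}

\subsection{Construction of the approximate net}

Fix $L$ as in Theorem \ref{main1}. The index $k$ runs over $\Z/L\Z$, and
$c_k:=i^k$ are the corners of the square. We shall find points $a_k=i^kw_k$ and
join them as follows (Figure \ref{cell}).
\begin{itemize}
\item For each $k$, a Steiner tree joins $a_k,a_{k+1},c_k,c_{k+1}$.
\item For $k\neq0$, three segments join $a_k$ to $c_{k-1},c_k,c_{k+1}$.
\item The exceptional point $a_0$ is joined to $c_2$ by a segment, to $c_0,c_1$
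by a tripod, and to $c_0,c_{-1}$ by another tripod.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.62]
\draw[gray!50] (5,0)--(0,5)--(-5,0)--(0,-5)--cycle;
\draw[thick] (0.75,0)--(0.592,0.592)--(0,0.75);
\draw[thick] (0.592,0.592)--(1.057,1.057);
\draw[thick] (5,0)--(1.057,1.057)--(0,5);
\draw[dashed] (0.75,0)--(5,0) (0.75,0)--(0,5) (0.75,0)--(0,-5);
\foreach \q in {(5,0),(0,5),(-5,0),(0,-5),(0.75,0),(0,0.75),(0.592,0.592),(1.057,1.057)}
  \fill \q circle (2.2pt);
\node[right] at (5,0) {$c_k$};
\node[above] at (0,5) {$c_{k+1}$};
\node[below] at (0,-5) {$c_{k-1}$};
\node[below right] at (0.75,0) {$a_k$};
\node[left] at (0,0.75) {$a_{k+1}$};
\node[below left] at (0.66,0.62) {$b_k$};
\node[above right] at (1.057,1.057) {$d_k$};
\end{tikzpicture}
\caption{The $k$-th tree (solid) and the three segments from $a_k$ to the corners
(dashed). The picture is not to scale.}
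\label{cell}
\end{figure}

We use Lemma \ref{melzak} to eliminate the junctions of the trees. Set
\begin{equation}\label{const}
\begin{gathered}
\alpha:=\cos75\dg=0.258819\ldots,\qquad \beta:=\sin75\dg=0.965925\ldots,\\
\gamma:=e^{7\pi i/12}=-\alpha+i\beta,\qquad
E:=e^{i\pi/3}+ie^{-i\pi/3}=2\beta e^{i\pi/4}.
\end{gathered}
\end{equation}
After rotation by $i^{-k}$, the terminals of the $k$-th tree are
$(a,a',c,c')=(w_k,iw_{k+1},1,i)$. For these points $Y=e^{i\pi/4}Z_k$, where
\begin{equation}\label{Zdef}
Z_k:=2\beta-\bar\gamma w_k-\gamma w_{k+1}.
\end{equation}
We write $\p_k:=\arg Z_k$. For the first tripod $(a,a',c,c')=(w_0,w_0,1,i)$ and
$Y=E-w_0$. We therefore consider the function
\begin{equation}\label{Fdef}
\F(w):=\Phi_0(w_0)+\sum_{k\neq0}\Phi(w_k)+\sum_k|Z_k|,\qquad w\in\C^L,
\end{equation}
where
\[
\Phi(z):=|z-1|+|z-i|+|z+i|,\qquad \Phi_0(z):=|z+1|+|z-E|+|z-\bar E|.
\]
Let $G_k:=-\nabla\Phi$ for $k\neq0$ and $G_0:=-\nabla\Phi_0$. Each is a sum of
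three unit vectors. Where $\F$ is smooth,
\begin{equation}\label{grad}
-\nabla_{w_k}\F=G_k(w_k)+\gamma e^{i\p_k}+\bar\gamma e^{i\p_{k-1}}.
\end{equation}

Define $x>0$ by $x/\sqrt{1+x^2}=\frac12-\alpha$. Then
\begin{equation}\label{xdef}
x=0.248517\ldots,\qquad \arctan x=13.956\ldots\dg,\qquad
-\nabla\Phi(x)+\gamma+\bar\gamma=0.
\end{equation}
Thus the constant sequence $w_k=x$ would be a critical point if $\Phi_0$ were
replaced by $\Phi$. It describes the $16$-vertex net of \cite{P2}, covered $L/4$
times. The Hessian of $\Phi$ at $x$ is
\begin{equation}\label{Hdef}
H=\operatorname{diag}\Big(\frac{2}{(1+x^2)^{3/2}},\
\frac1{1-x}+\frac{2x^2}{(1+x^2)^{3/2}}\Big)
=\operatorname{diag}(1.8280\ldots,\ 1.4436\ldots).
\end{equation}

We define an approximate critical point $\tilde w$ of $\F$ by the second column
of Table \ref{tab1} for $0\leq k\leq4$, by $\tilde w_k=x$ for $4\leq k\leq L/2$,
and by $\tilde w_{-k}=\overline{\tilde w_k}$. The other columns follow by
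substitution in \eqref{Zdef} and \eqref{grad}, and are rounded to five decimals.

\begin{table}[ht]
\centering
\small
\begin{tabular}{cccccc}
\toprule
$k$ & $\tilde w_k$ & $\tilde Z_k$ & $\tilde\p_k$ & $G_k(\tilde w_k)$
& $|\nabla_{w_k}\F(\tilde w)|$\\
\midrule
$0$ & $0.0642$ & $2.02117-0.14326i$ & $-0.07076$ & $0.37978$ & $<0.0001$\\
$1$ & $0.2171+0.0171i$ & $2.03668-0.02092i$ & $-0.01027$ & $0.57534-0.02334i$ & $<0.0001$\\
$2$ & $0.2439+0.0021i$ & $2.05737-0.00315i$ & $-0.00153$ & $0.52609-0.00301i$ & $<0.0002$\\
$3$ & $0.2478+0.0003i$ & $2.06002-0.00062i$ & $-0.00030$ & $0.51895-0.00043i$ & $<0.0002$\\
$4$ & $x$ & $2.06049$ & $0$ & $0.51764$ & $<0.0004$\\
\bottomrule
\end{tabular}
\medskip
\caption{The approximate critical point. Angles are in radians, and
$\tilde\p_{-1}=-\tilde\p_0$.}
\label{tab1}
\end{table}

By \eqref{xdef}, $\nabla_{w_k}\F(\tilde w)=0$ for $5\leq k\leq L-5$. The indices
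$k$ and $-k$ give gradients of the same length. In the norm
$\|w\|^2=\sum_k|w_k|^2$ we therefore have, for every $L$,
\begin{equation}\label{resid}
\|\nabla\F(\tilde w)\|<10^{-4}\sqrt{3\cdot1+4\cdot4+2\cdot16}<0.00075.
\end{equation}

\section{Small scale structure of the minimizer}\label{Small}

The aim of this section is to show that the minimizer of $\F$ comes from a
balanced graph in which no segment has collapsed. We first locate the minimizer.

\begin{lem}\label{close}
The function $\F$ has a unique minimizer $w$. It satisfies
$w_{-k}=\bar w_k$, $\p_{-k-1}=-\p_k$, $\|w-\tilde w\|<0.0015$, and
\begin{equation}\label{EL}
G_k(w_k)+\gamma e^{i\p_k}+\bar\gamma e^{i\p_{k-1}}=0\quad\text{for all }k.
\end{equation}
\end{lem}

\begin{proof}
A sum of distances to three non-collinear points is strictly convex and proper,
and each $|Z_k|$ is convex in $w$. So the minimizer exists and is unique. The
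map $(w_k)\mapsto(\bar w_{-k})$ replaces $Z_k$ by $\bar Z_{-k-1}$ and preserves
$\F$. This gives the symmetry. In particular $w_0$ and $w_{L/2}$ are real.

Suppose $w\neq\tilde w$. Let $v=(w-\tilde w)/\|w-\tilde w\|$ and
$f(t)=\F(\tilde w+tv)$. For $0\leq t\leq0.002$ and $k\neq0$, the point
$\tilde w_k+tv_k$ lies within $0.04$ of $x$. By \eqref{Hdef} and Lemma
\ref{third}, the Hessian of $\Phi$ there is at least
\[
1.44-0.04\cdot2\,(0.71^{-2}+2\cdot0.99^{-2})>1.
\]
The number $v_0$ is real. For real $z$ with $|z-0.0642|\leq0.002$, the second
derivative of $\Phi_0$ along the real axis is $2(\im E)^2/|z-E|^3>\frac12$.
Hence $f''\geq\frac12$ on $[0,0.002]$, and \eqref{resid} gives $f'(0.0015)>0$.
The convex function $f$ is minimal at $t=\|w-\tilde w\|$, so this number is less
than $0.0015$. Then $\F$ is smooth near $w$, and \eqref{EL} follows from
\eqref{grad}.
\end{proof}

From now on $w$, $Z_k$ and $\p_k$ refer to the minimizer. By Lemma \ref{close},
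\begin{equation}\label{err}
|w_k-\tilde w_k|+|w_{k+1}-\tilde w_{k+1}|<0.0022,\qquad
|Z_k-\tilde Z_k|<0.0022,\qquad |\p_k-\tilde\p_k|<0.0011.
\end{equation}
Define $\psi$ by $\arg(E-w_0)=45\dg+\psi$. At $\tilde w_0$ this angle is
$1.38\dg$ and $|E-\tilde w_0|=1.887$. Lemma \ref{close}, \eqref{err} and Table
\ref{tab1} give
\begin{equation}\label{ranges}
\begin{gathered}
-4.2\dg<\p_0<-3.9\dg,\qquad 1.3\dg<\psi<1.5\dg,\qquad \p_1<0,\\
|\p_k|<0.012<0.7\dg\ \text{ for }k\neq0,-1,\qquad
|w_k-x|<0.007\ \text{ for }k\neq0,\pm1 .
\end{gathered}
\end{equation}

\begin{prop}\label{trees}
Let $a_k=i^kw_k$. There are points $b_k$, $d_k$, $d^+$ and
$d^-=\overline{d^+}$ such that the following segments form a balanced graph
$\mathcal G_L$ on $S$. The directions are given modulo $180\dg$.
\[
\begin{array}{lll}
{[a_k,c_{k-1}]},\ [a_k,c_k],\ [a_k,c_{k+1}] & (k\neq0),\qquad & [a_0,c_2];\\[2pt]
{[a_k,b_k]},\ [d_k,c_{k+1}] & \text{in direction} & 90\dg k+105\dg+\p_k;\\[2pt]
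{[a_{k+1},b_k]},\ [d_k,c_k] & \text{in direction} & 90\dg k-15\dg+\p_k;\\[2pt]
{[b_k,d_k]} & \text{in direction} & 90\dg k+45\dg+\p_k;\\[2pt]
{[a_0,d^\pm]},\ [d^\pm,c_{\pm1}],\ [d^\pm,c_0] & \text{in directions} &
\pm(45\dg+\psi),\ \pm(105\dg+\psi),\ \pm(-15\dg+\psi).
\end{array}
\]
The graph is symmetric under complex conjugation. The lengths of its segments
are bounded below by a positive constant independent of $L$.
\end{prop}

\begin{proof}
We apply Lemma \ref{melzak} to $(a,a',c,c')=(w_k,iw_{k+1},1,i)$, for which
$|Y|=|Z_k|$ and $u=e^{i(\pi/4+\p_k)}$. By symmetry it is enough to treat
$0\leq k<L/2$. The argument of $(c'-c)/u$ is $90\dg-\p_k$, which lies in
$(85\dg,95\dg)$. At $\tilde w$, the remaining quantities are as follows.
\[
\begin{array}{c|ccccc}
k & 0 & 1 & 2 & 3 & \geq4\\ \hline
|a'-a| & 0.232 & 0.315 & 0.346 & 0.351 & 0.351\\
\arg((a'-a)/u) & 69.6\dg & 89.6\dg & 89.9\dg & 90.0\dg & 90\dg\\
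\text{left side of \eqref{mel1}} & 0.126 & 0.040 & 0.024 & 0.022 & 0.022
\end{array}
\]
By \eqref{err}, passing from $\tilde w$ to $w$ changes the first row by less than
$0.0022$, the second by less than $1\dg$, and the third by less than $0.005$. So
Lemma \ref{melzak} applies, with margins independent of $k$ and $L$. We let
$b_k$ and $d_k$ be its two points multiplied by $i^k$.

The lemma also applies to $(w_0,w_0,1,i)$, because
$|E-w_0|>1.88>2\sqrt2/\sqrt3$ and $|\psi|<2\dg$. This gives $d^+$, and the unit
vector from $a_0$ to $d^+$ is the unit vector from $w_0$ to $E$. The directions
and the lower bound on the lengths now follow from Lemma \ref{melzak} and its
proof, as does the balance at $b_k$, $d_k$ and $d^\pm$.

Finally consider $a_k$, and rotate by $i^{-k}$. The unit vectors towards $b_k$
and $b_{k-1}$ become $\gamma e^{i\p_k}$ and $\bar\gamma e^{i\p_{k-1}}$. The other
three unit vectors add up to $G_k(w_k)$. So \eqref{EL} is the balance condition
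at $a_k$.
\end{proof}

\section{Behavior along the ring}\label{Large}

Far from $a_0$, the graph $\mathcal G_L$ consists of many sheets that are
extremely close to each other, and \eqref{err} cannot tell them apart. We
separate them by following the change of slope from each tree to the next.

\begin{thm}\label{nooverlap}
Two different segments of $\mathcal G_L$ are parallel only in the following
cases:
\begin{enumerate}
\item $[a_k,b_k]$ and $[d_k,c_{k+1}]$, or $[a_{k+1},b_k]$ and $[d_k,c_k]$, for
the same $k$;
\item $[a_0,c_2]$ and $[a_{L/2},c_0]$.
\end{enumerate}
In case (1) they lie on different lines, and in case (2) they are disjoint.
In particular, no two segments overlap.
\end{thm}

\begin{proof}
Write $\delta_k=w_k-x=\xi_k+i\eta_k$ and $\Theta_k=|\p_{k-1}|+|\p_k|$.

{\bf Step 1: the position of a vertex in terms of two slopes.}
Let $2\leq k\leq L/2$. On the disc $|z-x|\leq0.007$, Lemma \ref{third} shows that
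the Hessian of $\Phi$ has Lipschitz constant at most
$2(0.744^{-2}+2\cdot1.023^{-2})<7.5$. Subtract the last identity of \eqref{xdef}
from \eqref{EL}. Since $i\gamma=-\beta-i\alpha$ and
$i\bar\gamma=\beta-i\alpha$, we get
\begin{equation}\label{lin0}
H\delta_k=\beta(\p_{k-1}-\p_k)-i\alpha(\p_{k-1}+\p_k)+e_k,
\end{equation}
where, by \eqref{ranges},
\[
|e_k|\leq3.75|\delta_k|^2+\tfrac12(\p_{k-1}^2+\p_k^2)
\leq0.027|\delta_k|+0.006\,\Theta_k .
\]
The explicit terms on the right of \eqref{lin0} have total modulus at most
$\Theta_k$, and $|H\delta_k|\geq1.44|\delta_k|$. Hence
$|\delta_k|\leq0.72\,\Theta_k$ and $|e_k|\leq0.026\,\Theta_k$. The quotients of
$\beta$ and $\alpha$ by the two diagonal entries of $H$ are $0.5283\ldots$ and
$0.1792\ldots$. Applying $H^{-1}$ to \eqref{lin0}, we obtain
\begin{equation}\label{lin}
\big|\delta_k-0.528(\p_{k-1}-\p_k)+0.179\,i(\p_{k-1}+\p_k)\big|
\leq0.02\,\Theta_k .
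\end{equation}
The error is proportional to $\Theta_k$, however small $\Theta_k$ is.

{\bf Step 2: a recursion for the slopes.}
Let $2\leq k\leq L/2-1$. The imaginary part of \eqref{Zdef} is
\[
|Z_k|\sin\p_k=(\beta\xi_k+\alpha\eta_k)-(\beta\xi_{k+1}-\alpha\eta_{k+1}).
\]
By \eqref{ranges}, the left side is $\rho_k\p_k$ with $2.04<\rho_k<2.08$. On the
right we use \eqref{lin} for $k$ and $k+1$. Since $\alpha^2+\beta^2=1$,
\[
\big|(\rho_k+2\lambda_+)\p_k-\lambda_-(\p_{k-1}+\p_{k+1})\big|
\leq0.02\big(|\p_{k-1}|+2|\p_k|+|\p_{k+1}|\big),
\]
where $\lambda_\pm=0.528\beta\pm0.179\alpha$, so that $\lambda_+=0.556\ldots$ and
$\lambda_-=0.463\ldots$. We absorb the error into the coefficients. This gives
\begin{equation}\label{rec}
A_k\p_k=p_k\p_{k-1}+q_k\p_{k+1},\qquad
3.1\leq A_k\leq3.3,\quad 0.44\leq p_k,q_k\leq0.49 .
\end{equation}
Suppose that $\p_{k+1}=t\p_k$ for some $t\in[-1,0.17]$. Then \eqref{rec} gives
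$\p_k=t_k\p_{k-1}$ with $t_k=p_k/(A_k-q_kt)\in[0.11,0.17]$. By symmetry,
$\p_{L/2}=-\p_{L/2-1}$. So downward induction from $k=L/2-1$ yields
\begin{equation}\label{ratio}
\p_k=t_k\p_{k-1},\qquad0.11\leq t_k\leq0.17\qquad(2\leq k\leq L/2-1).
\end{equation}
By \eqref{ranges} we have $\p_0<\p_1<0$. Using the symmetry once more,
\begin{equation}\label{mono}
\p_0<\p_1<\dots<\p_{L/2-1}<0<\p_{L/2}<\dots<\p_{L-1}.
\end{equation}

{\bf Step 3: the slopes of the segments from $a_k$ to the corners.}
For $2\leq k\leq L/2$, set $\e_k:=-\p_{k-1}>0$. Then $\e_2<0.012$ and
$\e_{k+1}\leq0.17\e_k$. From \eqref{lin} and \eqref{ratio},
\begin{equation}\label{xieta}
\begin{aligned}
0.41\e_k&\leq-\xi_k\leq0.5\e_k, & 0.17\e_k&\leq\eta_k\leq0.24\e_k
&&(2\leq k<L/2),\\
\e_k&\leq-\xi_k\leq1.1\e_k, & \eta_k&=0 &&(k=L/2).
\end{aligned}
\end{equation}
For $k\neq0$ define
\[
R_k:=\frac{\im w_k}{1-\re w_k},\qquad T_k:=\frac{\re w_k}{1-\im w_k}.
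\]
The segment $[a_k,c_k]$ has direction $90\dg k-\arctan R_k$. The segment
$[a_k,c_{k+1}]$ has direction $90\dg(k+1)+\arctan T_k$.

By \eqref{xieta}, $0.22\e_k\leq R_k\leq0.33\e_k$ for $2\leq k<L/2$, and
$R_{L/2}=0$. By Lemma \ref{close}, $0.019<R_1<0.025$. Hence
$R_1>R_2>\dots>R_{L/2}=0$. Since $R_{-k}=-R_k$, all the $R_k$ are distinct.

Next, for $1\leq k\leq L/2$,
\[
x-T_{\pm k}=\frac{-\xi_k\mp x\eta_k}{1\mp\eta_k}.
\]
By \eqref{xieta}, this number lies in $[0.34\e_k,0.57\e_k]$ if $2\leq k<L/2$, and
in $[\e_k,1.1\e_k]$ if $k=L/2$. By Lemma \ref{close},
$0.211<T_{\pm1}<0.223$, so it exceeds $0.025$ if $k=1$. These ranges are disjoint
for different $k$, because $1.1\cdot0.17<0.34$ and $0.57\e_2<0.007$. Also
$T_k\neq T_{-k}$ for $1\leq k<L/2$, since $\eta_k\neq0$ and $\re w_k\neq0$. Thus
all the $T_k$ are distinct. The same bounds and \eqref{xdef} give
\begin{equation}\label{Trange}
\arctan T_{\pm k}\in
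\begin{cases}
(11.9\dg,\,12.6\dg) & \text{if }k=1,\\
(13.5\dg,\,14\dg) & \text{if }k=2,\\
(13.8\dg,\,14\dg) & \text{if }3\leq k\leq L/2.
\end{cases}
\end{equation}

{\bf Step 4: comparison of all directions.}
By \eqref{mono} and \eqref{ranges}, the $L+2$ angles $\p_k$ and $\pm\psi$ are
distinct. We now read the directions of the segments modulo $90\dg$. By
Proposition \ref{trees} and Step 3, they fall into four disjoint ranges.

(a) {\it Within $2\dg$ of $0$.} These are the segments $[a_k,c_k]$, with
directions $-\arctan R_k$, and the segment $[a_0,c_2]$, with direction $0$. The
only coincidence is case (2) of the theorem. Since $L/2$ is a multiple of $4$,
those two segments are $[-1,w_0]$ and $[w_{L/2},1]$. They are disjoint because
$w_0<w_{L/2}$.

(b) {\it Within $5\dg$ of $45\dg$.} These are the segments $[b_k,d_k]$ and
$[a_0,d^\pm]$. Their directions $45\dg+\p_k$ and $45\dg\pm\psi$ are distinct.

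(c) {\it Between $10\dg$ and $20\dg$.} These are
\begin{itemize}
\item the pairs $[a_k,b_k]$, $[d_k,c_{k+1}]$, with direction $15\dg+\p_k$;
\item $[d^+,c_1]$ and $[d^-,c_0]$, with directions $15\dg+\psi$ and
$15\dg-\psi$;
\item the segments $[a_k,c_{k+1}]$, with directions $\arctan T_k$.
\end{itemize}
The directions in the first two items are distinct, and so are those in the
third. By \eqref{ranges}, $15\dg+\p_0<11.1\dg$, while $15\dg+\psi$ and all other
$15\dg+\p_k$ exceed $14.3\dg$. By \eqref{Trange}, none of these equals any
$\arctan T_k$. The remaining direction $15\dg-\psi$ lies in
$(13.5\dg,13.7\dg)$, so it can equal $\arctan T_k$ only for $k=\pm2$. But modulo
$180\dg$, the segment $[d^-,c_0]$ has direction $15\dg-\psi$, whereas for
$k=\pm2$ the segment $[a_k,c_{k+1}]$ has direction $90\dg+\arctan T_k$. So these
segments are not parallel.

The only parallel segments in this range are thus $[a_k,b_k]$ and
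$[d_k,c_{k+1}]$. They lie on different lines, because $d_k-b_k$ is nonzero and
makes an angle of $60\dg$ with them.

(d) {\it Between $-20\dg$ and $-10\dg$.} These are the complex conjugates of the
segments in (c). By symmetry, the only parallel pairs are $[a_{k+1},b_k]$ and
$[d_k,c_k]$, and these lie on different lines.
\end{proof}

\section{Proof of main theorems}\label{Pr}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\Gamma_L$ be the union of the segments of $\mathcal G_L$. It is connected.
By Theorem \ref{nooverlap} and Lemma \ref{graph}, it is a geodesic net on $S$,
and the four corners are unbalanced. Every segment that starts at a corner ends
at a free vertex of degree at least three, so no edge joins two corners. This
proves (1).

Each $a_k$ with $k\neq0$ is joined to three of the four corners, so any two of
them are joined to a common corner. As there are no overlaps, these $L-1$ points
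are distinct, and each has degree at least five. This proves (2). Each corner
receives $L/2$ segments from the points $d_k$ and at least $3L/4-1$ from the
points $a_k$, all in different directions. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $\Gamma'$ is a proper subset of a net $\Gamma$ and is itself a net on $S$,
then it is a union of edges of $\Gamma$. By \eqref{bal}, the remaining edges also
form a net on $S$. Hence every net is a union of irreducible nets.

Suppose that all irreducible nets on $S$ have fewer than $K$ balanced vertices.
They are then drawings of finitely many abstract graphs, with the vertices in $S$
labeled. We claim that in any two balanced drawings $P,P'$ of one such graph,
corresponding edges are parallel. The total length $\sum_{uv}|P_u-P_v|$, summed
over the edges $uv$, is a convex function of the positions of the free vertices.
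Both $P$ and $P'$ are critical points, so both are minimizers, and so is their
midpoint. Therefore, for each edge $uv$,
\[
|(P_u-P_v)+(P'_u-P'_v)|=|P_u-P_v|+|P'_u-P'_v|,
\]
which proves the claim.

It follows that only finitely many directions occur in irreducible nets on $S$,
and hence in all nets on $S$. This contradicts Theorem \ref{main1}(3). So there
are irreducible nets with at least $K$ balanced vertices, for every $K$.
An irreducible net is connected. If $K\geq2$, it contains all four corners by
Theorem \ref{Parsch}, and they are unbalanced by Lemma \ref{graph}.
\end{proof}

For Theorem \ref{main3} we need the following nondegeneracy.

\begin{lem}\label{nondeg}
Place $\mathcal G_L$ in a coordinate plane of $\R^n$, $n\geq2$, and regard its
length as a function of the free vertices. The Hessian $Q$ of this function is
positive definite. Moreover, $Q^{-1}$ is bounded in the maximum norm
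independently of $L$.
\end{lem}

\begin{proof}
Let $\zeta$ be a displacement of the vertices that vanishes on $S$. Then
\[
Q(\zeta,\zeta)=\sum_{uv}\frac{|(\zeta_u-\zeta_v)^\perp|^2}{|u-v|},
\]
where the sum is over the segments and $\perp$ denotes the component normal to
$[u,v]$. Each of $d_k$, $d^\pm$ and $a_k$ ($k\neq0$) is joined to two corners by
segments meeting at an angle between $90\dg$ and $120\dg$. These two terms of $Q$
control its displacement. In the same way, the displacement of $a_0$ is
controlled through $d^\pm$, and that of $b_k$ through $a_k$ and $d_k$. Together
with the lower bound on the lengths in Proposition \ref{trees}, this gives
$\kappa I\leq Q\leq\Lambda I$, with $\kappa,\Lambda>0$ independent of $L$.

The last claim is the usual estimate for banded matrices \cite{DMS}. We have
$Q^{-1}=\Lambda^{-1}\sum_{j\geq0}(I-Q/\Lambda)^j$. The $j$-th power has
$\ell^2$ operator norm at most $(1-\kappa/\Lambda)^j$. It has at most $C(j+1)$
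nonzero entries in each row, because each free vertex is joined only to free
vertices whose indices differ from its own by at most one. So its operator norm
for the maximum norm is at most $\sqrt{C(j+1)}\,(1-\kappa/\Lambda)^j$, which is
summable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
(1) Each balance equation involves at most five segments, whose lengths are
bounded below. So the first and second derivatives of the balance equations are
bounded in the maximum norm, independently of $L$. By Lemma \ref{nondeg} and the
implicit function theorem, there is a ball $U$ centered at $(1,i,-1,-i)$,
independent of $L$, with the following property. For each $c\in U$ there is a
balanced graph $\mathcal G_L(c)$ on the four points of $c$, whose vertices depend
real-analytically on $c$ and are uniformly close to those of $\mathcal G_L$. We
take $U$ so small that the quadrilateral stays convex, all lengths stay positive,
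and the two segments in Theorem \ref{nooverlap}(2) stay disjoint.

By Theorem \ref{nooverlap}, any other two segments of $\mathcal G_L$ do not lie
on a common line. So three of their endpoints span a triangle of nonzero area.
This signed area is an analytic function on $U$ that is not identically zero,
and its zero set has measure zero. There are countably many pairs of segments as
$L$ varies. Thus, for almost every $c\in U$, none of the graphs $\mathcal G_L(c)$
has an overlap. The proofs of Theorems \ref{main1} and \ref{main2} now apply
without change.

(2) Fix $L>K$. Take normal coordinates at a point of the open set, and rescale a
ball of radius $2r$ to radius $2$. As $r\to0$, the rescaled metric converges
smoothly to the Euclidean one. Place $\mathcal G_L$ in a coordinate plane. By
Lemma \ref{nondeg}, for small $r$ there is a balanced graph with geodesic arcs
and the same four boundary points, and it converges to $\mathcal G_L$ in $C^1$ as
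$r\to0$.

By Theorem \ref{nooverlap}, any two segments of $\mathcal G_L$ are disjoint or
not parallel. So for small $r$ any two arcs are disjoint or nowhere tangent, and
they meet in finitely many points. As in Lemma \ref{graph}, their union is a
geodesic net. For small $r$ the points $a_k$, $k\neq0$, remain distinct and the
four boundary points remain unbalanced. This gives at least $L-1\geq K$ balanced
vertices.
\end{proof}

\section{Concluding remarks}\label{Final}

\subsection{The stack of sheets}
By \eqref{ratio} and \eqref{xieta}, $w_k$ approaches $x$ geometrically as $k$
moves away from $0$. Hence the length measure of $\Gamma_L$, divided by $L/4$,
converges to that of the net of \cite{P2}. The vertices of degree five are what
allows the sheets to separate. As in \cite{KT}, all directions agree modulo
$60\dg$ along a subgraph connected through triple junctions. Such a subgraph can
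therefore reach a corner of the square in at most two directions. At a vertex of
degree five the direction can turn by the variable amount $\p_k-\p_{k-1}$.

\subsection{The numerical input}
The proof uses Table \ref{tab1}, the table in the proof of Proposition
\ref{trees}, and the constants displayed in the text. Each is an evaluation of an
explicit elementary expression, and none depends on $L$. No equation has to be
solved numerically in order to check the proof: convexity turns the residual
\eqref{resid} into the error bound of Lemma \ref{close}.

\subsection{Other boundary sets}
We do not know which convex quadrilaterals bound nets with arbitrarily many
balanced vertices, or whether the exceptional null set in Theorem \ref{main3}(1)
is empty. In Theorem \ref{main3}(2) the four points depend on $K$ and are nearly
coplanar. That theorem therefore does not answer the question in
\cite[Section 3.2]{NP} about the vertices of a regular tetrahedron.

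\end{document}
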